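\documentclass[10pt,reqno]{amsart}

\usepackage{a4wide}
\usepackage{dsfont}
\usepackage{amssymb,amsmath}
\usepackage{mathrsfs}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\cst}{\ifmmode\mathrm{C}^*\else{$\mathrm{C}^*$}\fi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\tens}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\comp}{\circ}
\newcommand{\ph}{\varphi}
\newcommand{\I}{\mathds{1}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\h}{\boldsymbol{h}}
\newcommand{\hh}[1]{\widehat{#1}}
\DeclareMathOperator{\C}{C}

\numberwithin{equation}{section}

\title[Quantum automorphisms of finite quantum groups]{A direct proof that finite quantum groups have only classical automorphisms}
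\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasprzak, So\l{}tan and Woronowicz proved that the quantum automorphism group of a finite quantum group, as defined by Bhowmick, Skalski and So\l{}tan, is an ordinary group. We derive this directly from the definition. A quantum family of automorphisms is multiplicative for two products, the given one and convolution, and applying it to a single identity linking these products shows that its coefficients commute. The argument needs neither multiplicative unitaries nor tensor categories, and one does not have to show first that the family preserves the Haar state, the comultiplication or the antipode.
\end{abstract}

\maketitle

\section{Finite quantum groups and the convolution product}

A finite quantum group can be described by a product and a comultiplication or, after a Fourier transform, by two products on one vector space. It is the second description that underlies the definition of the quantum automorphism group in \cite{bhss}. This quantum group was shown to be classical in \cite[Corollary 3.3]{ksw} by means of multiplicative unitaries, and the method was extended in \cite{bk} to families of homomorphisms compatible with comultiplications. Shorter arguments were found recently: a diagrammatic one in \cite[Proposition 7.1 and Corollary 7.2]{bghp} and a categorical one in \cite{chi}. Both show that the flip is an intertwiner by building it from the structure maps; in \cite{chi} this is done with Schauenburg's formula (\cite{sch}) for the flip in terms of the product, the comultiplication and the antipode.

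To apply that formula to a family as defined in \cite{bhss}, one must first know that the comultiplication and the antipode are intertwiners. For the comultiplication one shows that the family preserves the Haar state, deduces that its matrix is unitary, and takes the adjoint of the convolution product. In this paper we stay with the two products throughout, and all of these steps disappear, along with the formula for the flip. We share with \cite{sch} and the papers above the idea of extracting an exchange of factors from the multiplicativity of the comultiplication. Our contribution is the observation that the exchange is already visible in the elementary identity \eqref{key} below, to which the family can be applied as it stands.

By a \emph{finite quantum group} $\GG=(\cA,\Delta)$ we mean a finite-dimensional Hopf $*$-algebra whose underlying $*$-algebra is a \cst-algebra. It has a unique \emph{Haar state} $\h$, characterized by $(\h\tens\id)\Delta(a)=(\id\tens\h)\Delta(a)=\h(a)\I$, and $\h$ is faithful (\cite{vd}). We will use the standard \emph{cancellation laws}
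\begin{equation}\label{canc}
\operatorname{span}\Delta(\cA)(\cA\tens\I)=\cA\tens\cA=\operatorname{span}(\I\tens\cA)\Delta(\cA).
\end{equation}
(In Sweedler notation, with $S$ the antipode, they follow from $\I\tens a=\Delta(a_{(2)})\bigl(S^{-1}(a_{(1)})\tens\I\bigr)$ and $a\tens\I=\bigl(\I\tens S^{-1}(a_{(2)})\bigr)\Delta(a_{(1)})$.)

The dual space $\cA^*$ is a unital $*$-algebra with $\ph\psi=(\ph\tens\psi)\comp\Delta$ and $\ph^*(a)=\overline{\ph(S(a)^*)}$. Since $\h$ is faithful, the \emph{Fourier transform} $\cF\colon\cA\ni a\mapsto\h(\cdot\,a)\in\cA^*$ is bijective, and the \emph{convolution product} on $\cA$ is defined by $\cF(x\star y)=\cF(x)\cF(y)$. In terms of the linear map $\mu\colon\cA\tens\cA\ni x\tens y\mapsto x\star y\in\cA$ this definition reads
\begin{equation}\label{mu}
\h\bigl(c\,\mu(X)\bigr)=(\h\tens\h)\bigl(\Delta(c)X\bigr),\qquad c\in\cA,\ X\in\cA\tens\cA.
\end{equation}

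The following two properties of $\mu$ are forms of well-known facts about multiplication and convolution operators (cf.~\cite[Section 9.4]{mont}).

\begin{lemma}\label{conv}
Let $X\in\cA\tens\cA$.
\begin{enumerate}
\item\label{conv1} We have $p\,\mu(X)=\mu\bigl(\Delta(p)X\bigr)$ for all $p\in\cA$.
\item\label{conv2} If $\mu\bigl(X(\I\tens y)\bigr)=0$ for all $y\in\cA$, then $X=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\eqref{conv1} By \eqref{mu}, the functional $\h(c\,\cdot)$ takes the value $(\h\tens\h)\bigl(\Delta(cp)X\bigr)$ on both sides, for every $c\in\cA$.

\eqref{conv2} By \eqref{mu} we have $(\h\tens\h)\bigl(\Delta(c)X(\I\tens y)\bigr)=0$ for all $c,y\in\cA$, so $(\h\tens\id)\bigl(\Delta(c)X\bigr)=0$. Hence $(\h\tens\h)\bigl((\I\tens d)\Delta(c)X\bigr)=0$ for all $c,d\in\cA$. By \eqref{canc} this gives $(\h\tens\h)(X^*X)=0$.
\end{proof}

\section{Quantum families of automorphisms}

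Let $\sB$ be a unital algebra. A linear map $\alpha\colon\cA\to\cA\tens\sB$ satisfies the \emph{Podle\'s condition} if $\alpha(\cA)(\I\tens\sB)$ spans $\cA\tens\sB$. The \emph{coefficients} of $\alpha$ are the elements $(\ph\tens\id)\alpha(a)$ with $\ph\in\cA^*$ and $a\in\cA$. When $\sB$ is a \cst-algebra, $\alpha$ is called a \emph{quantum family of automorphisms} of $\GG$ if both $\alpha$ and
\[
\hh{\alpha}=(\cF\tens\id)\comp\alpha\comp\cF^{-1}\colon\cA^*\longrightarrow\cA^*\tens\sB
\]
are unital $*$-homomorphisms satisfying the Podle\'s condition (\cite[Proposition 2.1 and Definition 2.4]{bhss}). Since $\cF$ turns $\star$ into the product of $\cA^*$, multiplicativity of $\hh{\alpha}$ means precisely that
\begin{equation}\label{pres}
\alpha(x\star y)=(\mu\tens\id)\bigl(\alpha(x)_{13}\alpha(y)_{23}\bigr),\qquad x,y\in\cA.
\end{equation}
Here we use the leg numbering notation in $\cA\tens\cA\tens\sB$, so that $(a\tens b)_{13}=a\tens\I\tens b$ and $(a\tens b)_{23}=\I\tens a\tens b$.

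The Podle\'s condition enters the proof of commutativity only through the next lemma.

\begin{lemma}\label{cancel}
Let $\alpha\colon\cA\to\cA\tens\sB$ satisfy the Podle\'s condition and let $D\in\cA\tens\cA\tens\sB$. If $(\mu\tens\id)\bigl(D\,\alpha(y)_{23}\bigr)=0$ for all $y\in\cA$, then $D=0$.
\end{lemma}

\begin{proof}
The elements $Q\in\cA\tens\sB$ with $(\mu\tens\id)(DQ_{23})=0$ form a subspace which contains $\alpha(\cA)$ and is stable under right multiplication by $\I\tens\sB$. It therefore contains $y\tens\I$ for every $y\in\cA$. Writing $D=\sum_jX_j\tens b_j$ with linearly independent $b_j$, we get $\mu\bigl(X_j(\I\tens y)\bigr)=0$ for all $y$, so $X_j=0$ by Lemma \ref{conv}\eqref{conv2}.
\end{proof}

\section{Commutativity of the coefficients}

\begin{theorem}\label{main}
Let $\sB$ be a unital algebra and let $\alpha\colon\cA\to\cA\tens\sB$ be a unital homomorphism satisfying the Podle\'s condition and \eqref{pres}. Then the coefficients of $\alpha$ commute with one another.
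\end{theorem}

\begin{proof}
Fix $a\in\cA$ and use \eqref{canc} to write $\I\tens a=\sum_i\Delta(p_i)(q_i\tens\I)$. Multiplying on the right by $x\tens y$ and applying $\mu$, we obtain from Lemma \ref{conv}\eqref{conv1}
\begin{equation}\label{key}
x\star(ay)=\sum_ip_i\bigl((q_ix)\star y\bigr),\qquad x,y\in\cA.
\end{equation}
On the left $a$ comes after $x$, while on the right everything depending on $a$ comes before $x$.

Now apply $\alpha$, which respects both products:
\[
\begin{split}
(\mu\tens\id)\bigl(\alpha(x)_{13}\alpha(a)_{23}\alpha(y)_{23}\bigr)
&=\sum_i\alpha(p_i)\,(\mu\tens\id)\bigl(\alpha(q_i)_{13}\alpha(x)_{13}\alpha(y)_{23}\bigr)\\
&=(\mu\tens\id)\bigl(Z\,\alpha(x)_{13}\alpha(y)_{23}\bigr).
\end{split}
\]
In the second step we used Lemma \ref{conv}\eqref{conv1} again and put $Z=\sum_i(\Delta\tens\id)\bigl(\alpha(p_i)\bigr)\alpha(q_i)_{13}$, an element independent of $x$ and $y$. By Lemma \ref{cancel},
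\[
\alpha(x)_{13}\alpha(a)_{23}=Z\,\alpha(x)_{13},\qquad x\in\cA.
\]
Taking $x=\I$ shows that $Z=\alpha(a)_{23}$. Thus $\alpha(x)_{13}$ commutes with $\alpha(a)_{23}$, and it remains to apply $\ph\tens\psi\tens\id$ with $\ph,\psi\in\cA^*$.
\end{proof}

Let us recall the object constructed in \cite[Theorem 2.11]{bhss}. The \emph{quantum automorphism group} of $\GG$ is a compact quantum group $\HH$ with a quantum family of automorphisms $\alpha\colon\cA\to\cA\tens\C(\HH)$ such that $(\alpha\tens\id)\comp\alpha=(\id\tens\Delta_\HH)\comp\alpha$. It is universal: every quantum family of automorphisms $\cA\to\cA\tens\sB$ equals $(\id\tens\pi)\comp\alpha$ for a unique unital $*$-homomorphism $\pi\colon\C(\HH)\to\sB$. By construction $\HH$ is a quantum subgroup of Wang's quantum symmetry group of $(\cA,\h)$ (\cite{wang}), so the coefficients of $\alpha$ generate $\C(\HH)$.\footnote{This also follows from universality. Let $\sB_0$ be the \cst-algebra generated by the coefficients. In a basis of $\cA$ and its Fourier transform, $\alpha$ and $\hh{\alpha}$ have the same matrix $u$, and the Podle\'s condition says that $u$ is right invertible. Then $uu^*$ is invertible and $u^*(uu^*)^{-1}$ is a right inverse with entries in $\sB_0$. So $\alpha$ is a quantum family of automorphisms over $\sB_0$, and the resulting map $\pi\colon\C(\HH)\to\sB_0\subset\C(\HH)$ is the identity by uniqueness.} More generally, a compact quantum group $\KK$ \emph{acts faithfully} on $\GG$ if it acts on $\cA$ by a quantum family of automorphisms whose coefficients generate $\C(\KK)$.

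\begin{corollary}[{\cite[Corollary 3.3]{ksw}}]\label{cor}
Every compact quantum group acting faithfully on a finite quantum group $\GG=(\cA,\Delta)$ is classical. The quantum automorphism group $\HH$ of $\GG$ is the ordinary group of Hopf $*$-algebra automorphisms of $\cA$.
\end{corollary}

\begin{proof}
The coefficients of a $*$-homomorphism form a self-adjoint set, so the first statement follows from Theorem \ref{main}. In particular $\HH$ is the compact group of characters of $\C(\HH)$. The map $\chi\mapsto(\id\tens\chi)\comp\alpha$ is continuous, and it is multiplicative by the action equation. By universality with $\sB=\CC$ it is a bijection onto the set of $*$-automorphisms $\theta$ of $\cA$ for which $\hh{\theta}=\cF\comp\theta\comp\cF^{-1}$ is a $*$-automorphism of $\cA^*$.

We check that these are the Hopf $*$-algebra automorphisms (cf.~\cite[Proposition 2.7]{bhss}). Maps of either kind preserve $\h$: the former because they preserve $\star$ and $\I\star y=\h(y)\I$ by \eqref{mu}, the latter by uniqueness of $\h$. For a $*$-automorphism $\theta$ preserving $\h$ we have $\h\bigl(c\,\theta(a)\bigr)=\h\bigl(\theta^{-1}(c)a\bigr)$, that is,
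\begin{equation}\label{transp}
\hh{\theta}(\ph)=\ph\comp\theta^{-1},\qquad\ph\in\cA^*.
\end{equation}
Hence $\hh{\theta}$ is multiplicative if and only if $\theta$ preserves $\Delta$. In that case $\theta$ commutes with $S$, so $\hh{\theta}$ also preserves the involution.
\end{proof}

The relation $(\id\tens\beta)W=(\gamma\tens\id)W$ of \cite[Theorem 3.2]{ksw}, on which the original proof rests, can now be read off as well. At a point $\theta\in\HH$ the maps $\beta$ and $\gamma$ of that paper become $\theta^{-1}$ and $\hh{\theta}$, and slicing the last leg with $\ph\in\cA^*$ turns the relation into \eqref{transp}.

Finally, the proof of Theorem \ref{main} uses neither the coassociativity of $\Delta$ nor the invariance of $\h$. It applies to any homomorphism $\Delta$ satisfying \eqref{canc} and any faithful state $\h$, for instance to the algebra of functions on a finite quasigroup. It does rely on finite dimension and on the Podle\'s condition, so it does not replace the results of \cite{bk,chi} on families of homomorphisms between arbitrary Hopf algebras.

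\begin{thebibliography}{9}

\bibitem{bhss}
J.~Bhowmick, A.~Skalski and P.M.~So\l{}tan, Quantum group of automorphisms of a finite quantum group, \emph{J.~Algebra} \textbf{423} (2015), 514--537; arXiv:1406.0862.

\bibitem{bghp}
M.~Brannan, D.~Gromada, R.~Hern\'andez Palomares and N.~Priebe, Complex Hadamard matrices -- quantum symmetries, equivalence and non-local games, arXiv:2608.14858 (2026).

\bibitem{bk}
M.~Budzi\'nski and P.~Kasprzak, Quantum families of quantum group homomorphisms, arXiv:1506.03921 (2015).

\bibitem{chi}
A.~Chirvasitu, Quantum Hopf rigidity in symmetric monoidal categories, arXiv:2609.01541 (2026).

\bibitem{ksw}
P.~Kasprzak, P.M.~So\l{}tan and S.L.~Woronowicz, Quantum automorphism groups of finite quantum groups are classical, \emph{J.~Geom.~Phys.} \textbf{89} (2015), 32--37; arXiv:1410.1404.

\bibitem{mont}
S.~Montgomery, \emph{Hopf algebras and their actions on rings}, CBMS Regional Conference Series in Mathematics \textbf{82}, American Mathematical Society, 1993.

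\bibitem{sch}
P.~Schauenburg, On the braiding on a Hopf algebra in a braided category, \emph{New York J.~Math.} \textbf{4} (1998), 259--263.

\bibitem{vd}
A.~Van Daele, The Haar measure on finite quantum groups, \emph{Proc.~Amer.~Math.~Soc.} \textbf{125} (1997), 3489--3500.

\bibitem{wang}
S.~Wang, Quantum symmetry groups of finite spaces, \emph{Comm.~Math.~Phys.} \textbf{195} (1998), 195--211.

\end{thebibliography}

\end{document}
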